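\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\Step}[1]{\smallbreak\noindent\textit{Step #1.}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ccurl}{curlcurl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

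\title{A short proof of the scaling laws for\\ incompatible two-well problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piemontese-Fischer determined the rate at which a singularly perturbed two-well energy with possibly incompatible data approaches its relaxed value. When the phases mix, and apart from one degenerate class of wells, the rate in planar geometrically linear elasticity is $\eps^{4/5}$ if the difference of the wells has rank one and $\eps^{2/3}$ if it has rank two. For gradients and for divergence-free fields it is $\eps^{2/3}$. We give a short, self-contained proof of these results. An exact identity separates the relaxed energy from a nonnegative quadratic remainder. The lower bounds follow by applying a finite difference operator to the phase indicator. All upper bounds follow by substituting a power of the regularized distance to the boundary into one self-similar function of two variables. As a by-product, the upper bounds hold on every bounded Lipschitz domain and, for the gradient and the divergence, in every dimension.
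\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A shape-memory alloy can lower its elastic energy by mixing variants of martensite on a fine scale \cite{BJ87}. Since interfaces also cost energy, the mixture has a preferred length scale, which typically shrinks towards the boundary of the sample. Scaling laws for the minimal energy quantify this competition. The purpose of this article is to simplify the proof of such laws for two variants and arbitrary affine boundary data.

\subsection{The two-well problem in geometrically linear elasticity}
Let $\cK=\{a_0,a_1\}$ consist of two distinct symmetric matrices. To a displacement $v$ with $v(x)=Fx$ on $\partial\Omega$ and a phase arrangement $\chi\in BV(\Omega;\cK)$ one assigns the energy
\[
 \int_\Omega|\nabla^{sym}v-\chi|^2\,dx+\eps|D\chi|(\Omega).
\]
The data are called compatible if $a_1-a_0$ is a symmetrized tensor product and $F$ lies on the segment between the wells. In that case one finds either the $\eps^{2/3}$ law of Kohn and M\"uller \cite{KM92,KM94} or the $\eps^{4/5}$ law of Chan and Conti \cite{CC15}, unless $F$ is itself a well. For general data the minimal energy has a limit as $\eps\to0$ which may be positive and was computed by Kohn \cite{Koh91}. Piemontese-Fischer \cite{PF25} showed that in the plane the same two exponents govern the convergence to this limit. We reprove that theorem, together with its companion for the gradient and the divergence.

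\subsection{The model problems in \texorpdfstring{$\cA$}{A}-free form}
We use the setting of \cite{PF25}. Throughout, $\Omega\subset\RR^d$ is a bounded Lipschitz domain and $\cA$ is one of three operators acting on fields with values in a space $X$ of matrices:
\begin{itemize}
\item $\cA=\curl$ or $\cA=\Div$, applied row by row, with $X=\RR^{d\times d}$ and $d\ge2$;
\item $\cA=\ccurl$, that is, $\cA u=\partial_{22}u_{11}-2\partial_{12}u_{12}+\partial_{11}u_{22}$, with $X=\RR^{2\times2}_{sym}$ and $d=2$.
\end{itemize}
Let $F\in X$ and $\cK=\{a_0,a_1\}\subset X$ with $a:=a_1-a_0\ne0$. For $\eps\ge0$ put
\begin{gather*}
 \cD_F:=\{u\in L^2_{loc}(\RR^d;X):\ \cA u=0\text{ in }\RR^d,\ u=F\text{ in }\RR^d\setminus\overline\Omega\},\\
 E_\eps(u,\chi):=\int_\Omega|u-\chi|^2\,dx+\eps|D\chi|(\Omega),\\
 E_\eps(F,\cK):=\inf\{E_\eps(u,\chi):u\in\cD_F,\ \chi\in BV(\Omega;\cK)\}.
\end{gather*}
For $\zeta\ne0$ let $V(\zeta)\subset X$ be the kernel of the symbol of $\cA$, and let $m(\zeta):=\dist^2(a,V(\zeta))$. Both depend only on the direction of $\zeta$. For $|\zeta|=1$ they are given by
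\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 \cA & V(\zeta) & m(\zeta)\\ \hline
 \curl & \{b\otimes\zeta:b\in\RR^d\} & |a|^2-|a\zeta|^2\\
 \Div & \{M:M\zeta=0\} & |a\zeta|^2\\
 \ccurl & \{M:M\zeta^\perp\cdot\zeta^\perp=0\}=\{b\odot\zeta:b\in\RR^2\} & (a\zeta^\perp\cdot\zeta^\perp)^2
\end{array}
\end{equation}
Indeed, the first two spaces are orthogonal complements, $(a\zeta)\otimes\zeta$ is the projection of $a$ onto the first, and the third is the plane in $X$ with unit normal $\zeta^\perp\otimes\zeta^\perp$. In each case the spaces $V(\zeta)$ together span $X$, and their intersection is $\{0\}$.

\subsection{The energy without surface term}
Define
\[
 h:=\min_{|\zeta|=1}m(\zeta),\qquad a_t:=a_0+ta,\qquad H(t):=|F-a_t|^2+t(1-t)h .
\]
The unit vectors at which $m=h$ are the \emph{optimal lamination directions}. As the spaces $V(\zeta)$ span $X$, the leading coefficient $|a|^2-h$ of $H$ is positive. Hence $H$ has a unique minimizer $\theta$ in $[0,1]$, the \emph{optimal volume fraction}, written $\tilde\theta_{\cA}(F,\cK)$ in \cite{PF25}. The next formula is known \cite{Koh91,PF25}. We do not assume it; it will follow from the proof of the scaling laws.

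\begin{theorem}[Excess energy]\label{thm:excess}
We have $E_0(F,\cK)=|\Omega|H(\theta)$.
\end{theorem}

\subsection{The scaling laws}
Set $L:=2$ if $\cA=\ccurl$ and $\rank a=1$, and $L:=1$ in all other cases. The scaling exponent is
\[
 \alpha:=\frac{2L}{2L+1}=\begin{cases}4/5&\text{if }\cA=\ccurl\text{ and }\rank a=1,\\ 2/3&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Scaling of the three two-well energies]\label{thm:main}
In the setting above, the following statements hold.
\begin{enumerate}
\item (Pure phase) If $\theta\in\{0,1\}$, then $E_\eps(F,\cK)=E_0(F,\cK)$ for all $\eps>0$, and the constant pair $(u,\chi)=(F,a_\theta)$ is a minimizer.
\item (Lower bound) Let $\theta\in(0,1)$. Suppose that $a\notin\RR O(d)$ if $\cA\in\{\curl,\Div\}$, and that $a\notin\RR I_2$ if $\cA=\ccurl$. There are $c,\eps_0>0$, depending only on $a,\Omega,d,\theta$, such that
\[
 E_\eps(F,\cK)-E_0(F,\cK)\ge c\,\eps^{\alpha}\qquad\forall\eps\in(0,\eps_0).
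\]
\item (Upper bound) Let $\theta\in(0,1)$. There is $C>0$, depending only on $a,\Omega,d,\theta$ and unchanged by rigid motions of $\Omega$, such that
\[
 E_\eps(F,\cK)-E_0(F,\cK)\le C\eps^{\alpha}\qquad\forall\eps\in(0,1).
\]
\end{enumerate}
\end{theorem}

This contains both main theorems of \cite[Section 1.4]{PF25}. There, (iii) is proved for $d=2$ and unit squares aligned with an optimal lamination direction. On unit squares our constant also depends only on $a$ and $\theta$. The hypotheses of (ii) are the same as in \cite{PF25}. That paper also contains statements on abstract constant rank operators, which we neither use nor reprove.

The proof has three ingredients.

First, expanding the square around $\theta$ writes the elastic energy, in the mixing regime, as $|\Omega|H(\theta)$ plus a nonnegative quadratic form. On fields generated by one scalar potential, this form reduces to the elastic energy of the scalar Kohn--M\"uller problem. No relaxation theory is needed, and no cross terms have to be tracked through the construction.

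Second, a finite difference whose step exceeds $\diam\Omega$ reproduces on $\Omega$ any function that vanishes outside $\Omega$. The steps can be chosen so that the symbol of the difference operator vanishes in the optimal lamination directions. The lower bounds then reduce to a pointwise comparison of two multipliers.

Third, let $\Phi(s,t)$ be a self-similar function such that $\Phi_{ss}(\cdot,t)$ is a laminate with period comparable to $t$. Given a direction $\xi$ and a local period $\ell(x)$, evaluate its derivatives at $(x\cdot\xi,\ell(x))$ and put
\begin{equation}\label{eq:ansatz}
 \psi=\Phi_s,\qquad v=\Phi_s\,\xi-\Phi_t\,\nabla\ell .
\end{equation}
Then $\nabla\psi$ differs from $\Phi_{ss}\,\xi$ by a term of order $|\nabla\ell|$, which leads to $\eps^{2/3}$. In $\nabla v$ the corresponding term is skew-symmetric, which leads to $\eps^{4/5}$. The boundary condition is attained by letting $\ell$ tend to zero at $\partial\Omega$, so the fields need no cut-off and $\Omega$ is not divided into cells.

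\subsection{Relation to the literature}
The closest work is \cite{PF25}. Its proof identifies $E_0$ through $\cA$-quasiconvex envelopes and potentials for constant rank operators. For the lower bounds it computes vanishing orders by a critical point analysis and Taylor expansions, and then invokes \cite[Proposition 3.3]{RRTT24}. For the upper bounds it builds two branching patterns from unit cells and cut-off layers, checks the cancellation of cross terms in each cell, and passes between the operators by changes of variables and auxiliary wells. The three ingredients above and the formulas \eqref{eq:table} replace these steps.

Several ideas are taken from earlier work. Minimizing frequency by frequency is the method of \cite{Koh91}, and the use of the multiplier $m-h$ for the corrected energy comes from \cite{PF25}. Proposition~\ref{prop:interp} is in substance \cite[Proposition 3.3]{RRTT24}, which builds on \cite{RRT23}. We prove it with finite differences in place of the low-frequency localization used there. The control of high frequencies by translations is standard, see for example \cite{KKO13}.

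Period doubling, with a period given by a power of the distance to the boundary, goes back to \cite{KM92,KM94}; see also \cite{Con00}. Curved interfaces and a second displacement component that cancels the shear are due to \cite{CC15}. When $d=2$ and $\ell$ does not depend on $x\cdot\xi$, the field $v$ in \eqref{eq:ansatz} is a version of that construction, with the symmetric cell of \cite{PF25}. Our contribution here is the closed formula, which remains valid for an arbitrary smooth $\ell$. Averaging over translations, which we use to bound the interfacial area, is a familiar device from geometric measure theory.

For compatible data, upper bounds on cubes of any dimension are given in \cite{RT23} for the gradient and in \cite{RRT23} for the divergence. Conti and Misiats \cite{CM26} recently obtained both geometrically linear scaling laws on Lipschitz domains in any dimension, for compatible wells and boundary data equal to their average. We claim no priority for those cases. Only the abstract of \cite{CM26} was available to us, so we do not compare the constructions.

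\subsection{Outline of the article}
Section~\ref{sec:notation} fixes notation and states the textbook facts we use. Section~\ref{sec:split} contains the energy identity. Sections~\ref{sec:lower} and~\ref{sec:upper} bound $E_\eps(F,\cK)-|\Omega|H(\theta)$ from below and from above. Both theorems are deduced at the end of Section~\ref{sec:upper}.

\section{Notation}\label{sec:notation}
\begin{itemize}
\item Matrices carry the Frobenius product $(\cdot,\cdot)$. We write $b\odot\zeta=\frac12(b\otimes\zeta+\zeta\otimes b)$, $\nabla^{sym}v=\frac12(\nabla v+\nabla v^T)$ and $\zeta^\perp=(-\zeta_2,\zeta_1)$.
\item The norm of $L^2(\RR^d)$ is $\|\cdot\|$, translations are $\tau_yf=f(\cdot+y)$, and $\hat f(\zeta)=(2\pi)^{-d/2}\int f(x)e^{-i\zeta\cdot x}dx$. Functions on $\Omega$ are extended by zero.
\item We abbreviate $E_*:=|\Omega|H(\theta)$ and $p:=m-h\ge0$.
\item For $x\in\Omega$ let $\delta(x):=\dist(x,\partial\Omega)$. Since $\Omega$ is a bounded Lipschitz domain, the number $M_\Omega:=\sup_{r>0}r^{-1}|\{x\in\Omega:\delta(x)\le r\}|$ is finite.
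\end{itemize}
Besides Plancherel's theorem, we use the following facts. For the first three see \cite[Chapters 2 and 3]{AFP00}, and for the last see \cite[Chapter VI, Theorem 2]{Ste70}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:bv} If $f\in BV(\RR^d)$, then $\|\tau_yf-f\|_{L^1}\le|y|\,|Df|(\RR^d)$. If $f\in BV(\Omega)$ and $|f|\le1$, then its extension by zero satisfies $|Df|(\RR^d)\le|Df|(\Omega)+\cH^{d-1}(\partial\Omega)$.
\item\label{F:per} Every open set $A\subset\RR^d$ satisfies $|D\mathbf 1_A|(\RR^d)\le\cH^{d-1}(\partial A)$.
\item\label{F:coarea} (Coarea formula) If $G\in C^\infty(\Omega)$ and $U\subset\Omega$ is a Borel set, then $\int_\RR\cH^{d-1}(U\cap\{G=z\})\,dz=\int_U|\nabla G|\,dx$.
\item\label{F:dist} (Regularized distance) There is $\rho\in C^\infty(\Omega)$ with $C^{-1}\delta\le\rho\le C\delta$, $|\nabla\rho|\le C$ and $|\nabla^2\rho|\le C/\delta$, where $C$ depends only on $d$.
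\end{enumerate}

\section{Extraction of the excess energy}\label{sec:split}
We describe a pair $(u,\chi)\in\cD_F\times BV(\Omega;\cK)$ by $w\in\cD_0$ and $\phi\in BV(\Omega;\{0,1\})$, where
\begin{equation}\label{eq:variables}
 u=F+w,\qquad\chi=a_0+\phi a,\qquad f:=(\phi-\theta)\mathbf 1_\Omega .
\end{equation}
Here $\theta$ is the optimal volume fraction, whatever the mean of $\phi$ may be. The remainder mentioned in the introduction is
\[
 R(w,f):=\int_{\RR^d}\big(|w-fa|^2-hf^2\big)\,dx .
\]

\begin{lemma}[Energy identity]\label{lem:split}
For every such pair and every $\eps\ge0$,
\begin{align}
 E_\eps(u,\chi)-E_*&=H'(\theta)\int_\Omega f\,dx+R(w,f)+\eps|a|\,|D\phi|(\Omega),\label{eq:split}\\
 R(w,f)&\ge\int_{\RR^d}p\,|\hat f|^2\,d\zeta\ \ge\ 0.\label{eq:fourier}
\end{align}
The first term on the right of \eqref{eq:split} is nonnegative, and it vanishes if $\theta\in(0,1)$.
\end{lemma}

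\begin{proof}
The field $w$ is integrable and $\cA$-free. So $\hat w$ is continuous, and the real and imaginary parts of $\hat w(\zeta)$ lie in $V(\zeta)$. Hence $|\hat w-\hat fa|^2\ge m|\hat f|^2$, and Plancherel's theorem gives \eqref{eq:fourier}. Letting $\zeta\to0$ along rays shows that $\hat w(0)$ lies in every $V(\zeta)$. Thus $\int_\Omega w\,dx=0$.

In $\Omega$ we have $u-\chi=(F-a_\theta)+(w-fa)$. Since $f$ takes only the values $-\theta$ and $1-\theta$ there, we also have $f^2=\theta(1-\theta)+(1-2\theta)f$. Therefore
\begin{align*}
 \int_\Omega|u-\chi|^2dx&=|\Omega||F-a_\theta|^2-2(F-a_\theta,a)\int_\Omega f\,dx+h\int_\Omega f^2dx+R(w,f)\\
 &=|\Omega|H(\theta)+H'(\theta)\int_\Omega f\,dx+R(w,f).
\end{align*}
Together with $|D\chi|=|a||D\phi|$, this is \eqref{eq:split}. Finally, $\theta$ minimizes $H$ on $[0,1]$, so $H'(\theta)(\phi-\theta)\ge0$ in $\Omega$, and $H'(\theta)=0$ if $\theta\in(0,1)$.
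\end{proof}

\section{Lower bounds for the two-well energies}\label{sec:lower}
We first prove an inequality for general multipliers and then check its hypothesis for $p$.

\subsection{An interpolation inequality}

\begin{proposition}\label{prop:interp}
Let $L\ge1$ be an integer, $c_0>0$ and $n_1,\dots,n_k\in\RR^d\setminus\{0\}$. Let $q$ be a measurable zero-homogeneous function with
\begin{equation}\label{eq:hyp}
 q(\zeta)\ge c_0\min_{1\le j\le k}|\zeta\cdot n_j|^{2L}\qquad\forall\zeta\in S^{d-1}.
\end{equation}
There is $C=C(\Omega,d,L,c_0,n_1,\dots,n_k)$ such that, for all $\kappa>0$ and all $f\in BV(\RR^d)$ with $|f|\le\mathbf 1_\Omega$,
\[
 \|f\|^2\le C\kappa^{-2L}\int_{\RR^d}q\,|\hat f|^2\,d\zeta+C\kappa\,|Df|(\RR^d).
\]
\end{proposition}

\begin{proof}
Choose a unit vector $e$ orthogonal to none of the $n_j$, and multiples $y_j$ of $n_j$ with $y_j\cdot e>\diam\Omega$. Let
\[
 T:=\prod_{j=1}^k(I-\tau_{y_j})^L .
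\]
Expanding the product shows that $Tf-f$ is a combination of translates $\tau_yf$ with $y\cdot e>\diam\Omega$. These vanish in $\Omega$, so $Tf=f$ in $\Omega$ and
\[
 \|f\|^2\le\|Tf\|^2=\int_{\RR^d}\sigma|\hat f|^2\,d\zeta,\qquad\sigma(\zeta):=\prod_{j=1}^k|1-e^{i\zeta\cdot y_j}|^{2L}.
\]
From $|1-e^{i\zeta\cdot y_j}|\le\min\{2,|\zeta\cdot y_j|\}$ and \eqref{eq:hyp} we get $\sigma\le C|\zeta|^{2L}q$ and $\sigma\le C$. Using the first bound where $\kappa|\zeta|\le1$ and the second elsewhere, we find
\[
 \sigma(\zeta)\le C\kappa^{-2L}q(\zeta)+C\big(1-e^{-\kappa^2|\zeta|^2/2}\big).
\]
To treat the last term, let $\eta$ be the standard Gaussian density on $\RR^d$. By Plancherel's theorem, $|f|\le1$ and \ref{F:bv},
\[
 \int_{\RR^d}\big(1-e^{-\kappa^2|\zeta|^2/2}\big)|\hat f|^2d\zeta=\frac12\int_{\RR^d}\|\tau_{\kappa y}f-f\|^2\,\eta(y)\,dy\le\kappa\,|Df|(\RR^d)\int_{\RR^d}|y|\,\eta(y)\,dy.\qedhere
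\]
\end{proof}

\subsection{Application to the model problems}

\begin{proposition}[Lower bound]\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:main}\,(ii), there are $c,\eps_0>0$, depending only on $a,\Omega,d,\theta$, such that $E_\eps(F,\cK)-E_*\ge c\eps^\alpha$ for all $\eps\in(0,\eps_0)$.
\end{proposition}

\begin{proof}
The argument has two steps.
\Step{1: The multiplier $q=p$ satisfies \eqref{eq:hyp}}
Let $|\zeta|=1$, and suppose first that $\cA\in\{\curl,\Div\}$. In an orthonormal eigenbasis of $a^Ta$, formula \eqref{eq:table} gives $p(\zeta)=\sum_jc_j\zeta_j^2$. Here $c_j\ge0$ is the distance from the $j$-th eigenvalue to the largest one (for $\curl$) or to the smallest one (for $\Div$). Since $a\notin\RR O(d)$, some $c_j$ is positive. So \eqref{eq:hyp} holds with $k=L=1$.

Now let $\cA=\ccurl$. Replacing $a$ by $-a$ does not change $p$, so we may assume that the eigenvalues of $a$ satisfy $\lambda>0$ and $\lambda>\mu$. In a corresponding orthonormal eigenbasis, $m(\zeta)=(\lambda\zeta_2^2+\mu\zeta_1^2)^2$.

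If $\mu\ge0$, then $m(\zeta)=(\mu+(\lambda-\mu)\zeta_2^2)^2$ and $h=\mu^2$. Hence
\[
 p(\zeta)=2\mu(\lambda-\mu)\,\zeta_2^2+(\lambda-\mu)^2\,\zeta_2^4 .
\]
This gives \eqref{eq:hyp} with $L=1$ if $\mu>0$, and with $L=2$ if $\mu=0$, which is the rank-one case.

If $\mu<0$, then $h=0$ and $p(\zeta)=(\zeta\cdot n_1)^2(\zeta\cdot n_2)^2$ with $n_{1,2}=(\pm\sqrt{-\mu},\sqrt\lambda)$. These vectors are linearly independent, so the larger of the two factors is bounded away from zero on $S^1$. This gives \eqref{eq:hyp} with $k=2$ and $L=1$.

\Step{2: Choice of the length scale}
Let $\kappa:=\eps^{1/(2L+1)}$, so that $\kappa^{2L}=\eps/\kappa=\eps^\alpha$. For any admissible pair, the function $f$ in \eqref{eq:variables} satisfies $|f|\ge\min\{\theta,1-\theta\}$ in $\Omega$. Proposition~\ref{prop:interp}, \ref{F:bv} and Lemma~\ref{lem:split} yield
\begin{align*}
 \min\{\theta,1-\theta\}^2|\Omega|&\le C\kappa^{-2L}R(w,f)+C\kappa\big(|D\phi|(\Omega)+\cH^{d-1}(\partial\Omega)\big)\\
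 &\le C\eps^{-\alpha}\big(E_\eps(u,\chi)-E_*\big)+C\kappa .
\end{align*}
For small $\eps$ the term $C\kappa$ is at most half of the left-hand side, and the claim follows.
\end{proof}

\section{Upper bounds for the two-well energies}\label{sec:upper}
The aim of this section is the following estimate.

\begin{proposition}[Upper bound]\label{prop:upper}
If $\theta\in(0,1)$, then $E_\eps(F,\cK)-E_*\le C\eps^\alpha$ for all $\eps\in(0,1)$, where $C$ depends only on $a,d,\theta,\diam\Omega$ and $M_\Omega$.
\end{proposition}

\subsection{Reduction to a single construction}
All cases follow from the next statement, which involves neither $\cA$ nor the wells. Its proof is given in Section~\ref{sec:branching}.

\begin{proposition}[Branching construction]\label{prop:branch}
Let $\theta\in(0,1)$, $\xi\in S^{d-1}$ and $\kappa\in(0,1)$. There are $\phi\in BV(\Omega;\{0,1\})$, $\psi\in H^1_0(\Omega)$ and $v\in H^1_0(\Omega;\RR^d)$ such that, with $f=(\phi-\theta)\mathbf 1_\Omega$,
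\[
 |D\phi|(\Omega)\le\frac C\kappa,\qquad\|\nabla\psi-f\xi\|^2\le C\kappa^2,\qquad\|\nabla^{sym}v-f\,\xi\otimes\xi\|^2\le C\kappa^4 .
\]
The constant depends only on $d,\theta,\diam\Omega$ and $M_\Omega$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix an optimal lamination direction $\xi$, and take $\phi,\psi,v$ from Proposition~\ref{prop:branch} with $\kappa:=\eps^{1/(2L+1)}$. Since $\kappa^{2L}=\eps/\kappa=\eps^\alpha$, it suffices by \eqref{eq:split} to find $w\in\cD_0$ with $R(w,f)\le C\kappa^{2L}$.

\smallbreak\noindent\textit{Case 1: $L=2$.}
Here $a$ is symmetric of rank one, so \eqref{eq:table} gives $h=0$ and $a=\lambda\,\xi\otimes\xi$ for some $\lambda\ne0$. The field $w:=\lambda\nabla^{sym}v$ belongs to $\cD_0$, and
\[
 R(w,f)=\lambda^2\|\nabla^{sym}v-f\,\xi\otimes\xi\|^2\le C\kappa^4 .
\]

\noindent\textit{Case 2: $L=1$.}
Let $a^*$ be the orthogonal projection of $a$ onto $V(\xi)$, so that $|a^*-a|^2=h$. Define a linear map $B:\RR^d\to X$ by
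\[
 B\zeta:=\begin{cases}
 b\otimes\zeta&\text{if }\cA=\curl,\text{ where }a^*=b\otimes\xi,\\
 (\zeta\cdot\xi)\,a^*-(a^*\zeta)\otimes\xi&\text{if }\cA=\Div,\\
 b\odot\zeta&\text{if }\cA=\ccurl,\text{ where }a^*=b\odot\xi.
 \end{cases}
\]
By \eqref{eq:table}, $B\xi=a^*$ and $B\zeta\in V(\zeta)$ for all $\zeta\ne0$. The field $w:=B\nabla\psi$ has Fourier transform $i\hat\psi(\zeta)B\zeta$, so it belongs to $\cD_0$.

Consider the quadratic form $Q(\zeta,t):=|B\zeta-ta|^2-ht^2$ on $\RR^d\times\RR$. It is nonnegative, because $|B\zeta-ta|^2\ge t^2m(\zeta)\ge t^2h$ for $\zeta\neq0$, and it vanishes at $(\xi,1)$. By the Cauchy--Schwarz inequality, a nonnegative quadratic form is unchanged when a multiple of one of its zeros is added to its argument. Thus $Q(\zeta,t)=Q(\zeta-t\xi,0)=|B(\zeta-t\xi)|^2$, and
\[
 R(w,f)=\int_{\RR^d}Q(\nabla\psi,f)\,dx=\|B(\nabla\psi-f\xi)\|^2\le C\kappa^2.\qedhere
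\]
\end{proof}

\subsection{A branching construction in closed form}\label{sec:branching}
We begin with the function $\Phi$ of \eqref{eq:ansatz}. It is defined on the half-plane $P:=\{(s,t)\in\RR^2:t>0\}$.

\begin{lemma}[Self-similar profile]\label{lem:profile}
Let $\theta\in(0,1)$. There are a function $\Phi\in C^1(P)$ with locally Lipschitz gradient, a relatively closed set $\Gamma\subset P$ and a constant $C=C(\theta)$ with the following properties.
\begin{enumerate}
\item In $P$ we have $|\nabla\Phi|\le Ct$. In $P\setminus\Gamma$ the function $\Phi$ is smooth, with $|\nabla^2\Phi|\le C$ and $\Phi_{ss}\in\{-\theta,1-\theta\}$.
\item In each strip $2^{-j-1}<t\le2^{-j}$, $j\in\ZZ$, the set $\Gamma$ is the union of four sets of the form $\{s\in g(t)+2^{-j}\ZZ\}$, where $g\in C^\infty(\RR)$ and $|g'|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_1$ be smooth and nondecreasing, equal to $\frac{1-\theta}4$ for $t\le\frac23$ and to $\frac{1-\theta}2$ for $t\ge\frac56$. Put $g_2:=g_1+\frac\theta2$, $g_3:=1-g_2$ and $g_4:=1-g_1$, so that $0<g_1<g_2\le g_3<g_4<1$. For $0\le s\le1$ and $\frac12\le t\le1$ define
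\[
 \Phi(s,t):=\frac12\sum_{k=1}^4(-1)^{k+1}\big(s-g_k(t)\big)_+^2-\frac\theta2s^2,
\]
where $(\cdot)_+$ is the positive part. This equals $-\frac\theta2s^2$ for $s\le g_1$ and $-\frac\theta2(s-1)^2$ for $s\ge g_4$. Its $1$-periodic extension in $s$ therefore has a bounded Lipschitz gradient and is smooth off the curves $s\in g_k(t)+\ZZ$. Off these curves, $\Phi_{ss}+\theta$ is the indicator function of $([g_1,g_2]\cup[g_3,g_4])+\ZZ$.

For $t\ge\frac56$ this set consists of the intervals of length $\theta$ centered at $\frac12+\ZZ$. For $t\le\frac23$ it consists of the intervals of length $\frac\theta2$ centered at $\frac14+\frac12\ZZ$. Hence $\Phi(s,\frac12)=\frac14\Phi(2s,1)$, because both sides have the same second derivative and vanish at $s=0$ together with their first derivatives. We may thus extend $\Phi$ to $P$ by the rule
\[
 \Phi(2s,2t)=4\Phi(s,t).
\]
Near each line $t=2^{-j}$ the extension does not depend on $t$, so no regularity is lost there. Let $\Gamma$ consist of the curves $s\in2^{-j}g_k(2^jt)+2^{-j}\ZZ$, $2^{-j-1}<t\le2^{-j}$. It is relatively closed, since each curve continues into a curve of the strip below, and it satisfies (ii). Under $(s,t)\mapsto(2s,2t)$ the gradient of $\Phi$ doubles and its Hessian is unchanged. This gives the bounds in (i).
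\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
We choose in turn the local period, the phases and the fields.

\Step{1: The local period}
Take $\rho$ from \ref{F:dist} and divide it by a constant depending on $d$ and $\diam\Omega$, so that $\rho\le1$. Then $|\{\rho\le r\}|\le Cr$ for all $r>0$. Summing over dyadic values of $r$ gives
\begin{equation}\label{eq:integrable}
 \int_\Omega\rho^{-2/5}\,dx\le\int_\Omega\rho^{-4/5}\,dx\le C .
\end{equation}
Define $\ell:=\kappa\rho^{4/5}$. Then $0<\ell\le1$ and
\begin{equation}\label{eq:ell}
 |\nabla\ell|^2+\ell\,|\nabla^2\ell|\le C\kappa^2\rho^{-2/5}.
\end{equation}
In particular, $|\nabla\ell|\le C$ on $U:=\{\rho>\kappa^5\}$.

\Step{2: The phases and their interfaces}
For a shift $z\in[0,1)$ let
\[
 Y_z(x):=(x\cdot\xi+z,\ \ell(x))\in P,\qquad\Sigma_z:=\{x\in\Omega:Y_z(x)\in\Gamma\}.
\]
The set $\Sigma_z$ is relatively closed in $\Omega$. Each $x$ lies in $\Sigma_z$ for only finitely many $z$, so $|\Sigma_z|=0$ for almost every $z$ by Fubini's theorem.

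For $j\ge0$ let $U_j:=U\cap\{2^{-j-1}<\ell\le2^{-j}\}$. By Lemma~\ref{lem:profile}\,(ii), $\Sigma_z\cap U_j$ is the union of four sets $U_j\cap\{G\in z+2^{-j}\ZZ\}$, where $G(x)=g(\ell(x))-x\cdot\xi$ satisfies $|\nabla G|\le C$ on $U$. As $z$ runs through $[0,1)$, the sets $z+2^{-j}\ZZ$ cover every real number $2^j$ times. Thus \ref{F:coarea} and \eqref{eq:integrable} give
\[
 \int_0^1\cH^{d-1}(\Sigma_z\cap U)\,dz\le C\sum_{j\ge0}2^j|U_j|\le C\int_\Omega\frac{dx}{\ell}\le\frac C\kappa .
\]
Fix $z$ with $|\Sigma_z|=0$ and $\cH^{d-1}(\Sigma_z\cap U)\le C/\kappa$. Since $\int_{\{\rho\le2\kappa^5\}}|\nabla\rho|\,dx\le C\kappa^5$, by \ref{F:coarea} we can also fix $r\in(\kappa^5,2\kappa^5)$ with $\cH^{d-1}(\{\rho=r\})\le C$.

From now on, all derivatives of $\Phi$ are evaluated at $Y_z(x)$. Let $\phi$ be the indicator function of
\[
 A:=\{x\in\Omega\setminus\Sigma_z:\ \rho(x)>r,\ \Phi_{ss}=1-\theta\}.
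\]
As $\Phi_{ss}$ is locally constant off $\Sigma_z$, the set $A$ is open and $\partial A\subset\{\rho=r\}\cup(\Sigma_z\cap U)$. By \ref{F:per}, $|D\phi|(\Omega)\le C/\kappa$. Moreover $|f-\Phi_{ss}|\le\mathbf 1_{\{\rho\le r\}}$ almost everywhere in $\Omega$, so
\begin{equation}\label{eq:layer}
 \int_\Omega|f-\Phi_{ss}|^2\,dx\le C\kappa^5 .
\end{equation}

\Step{3: The fields}
Define $\psi:=\Phi_s$ and $v:=\Phi_s\,\xi-\Phi_t\nabla\ell$. Both are locally Lipschitz in $\Omega$. Outside the null set $\Sigma_z$, the chain rule gives
\begin{align*}
 \nabla\psi&=\Phi_{ss}\,\xi+\Phi_{st}\nabla\ell,\\
 \nabla v&=\Phi_{ss}\,\xi\otimes\xi+\Phi_{st}\,(\xi\otimes\nabla\ell-\nabla\ell\otimes\xi)-\Phi_{tt}\,\nabla\ell\otimes\nabla\ell-\Phi_t\nabla^2\ell .
\end{align*}
By Lemma~\ref{lem:profile}\,(i), \eqref{eq:ell} and \eqref{eq:integrable}, these gradients are square integrable. Also $|\psi|+|v|\le C\ell(1+|\nabla\ell|)\le C\rho^{3/5}$, which tends to zero at $\partial\Omega$. Hence $\psi$ and $v$ belong to $H^1_0$.

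The second term of $\nabla v$ is skew-symmetric. Using Lemma~\ref{lem:profile}\,(i) and \eqref{eq:ell} again, we obtain
\[
 |\nabla\psi-\Phi_{ss}\,\xi|^2\le C\kappa^2\rho^{-2/5},\qquad|\nabla^{sym}v-\Phi_{ss}\,\xi\otimes\xi|^2\le C\kappa^4\rho^{-4/5}.
\]
We integrate by \eqref{eq:integrable} and replace $\Phi_{ss}$ with $f$ by \eqref{eq:layer}. This proves the two remaining estimates.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorems~\ref{thm:excess} and~\ref{thm:main}]
Lemma~\ref{lem:split} gives $E_*\le E_0(F,\cK)\le E_\eps(F,\cK)$ for all $\eps>0$. If $\theta\in\{0,1\}$, the constant pair $(F,a_\theta)$ has energy $|\Omega||F-a_\theta|^2=E_*$. Both inequalities are then equalities, which proves (i) and Theorem~\ref{thm:excess} in this case. If $\theta\in(0,1)$, letting $\eps\to0$ in Proposition~\ref{prop:upper} gives $E_0(F,\cK)=E_*$. Statements (ii) and (iii) are now Propositions~\ref{prop:lower} and~\ref{prop:upper}, since $\diam\Omega$ and $M_\Omega$ are invariant under rigid motions.
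\end{proof}

\begin{remark}[Displacement formulation]
For $\cA=\ccurl$, every field $F+\nabla^{sym}v$ with $v\in H^1_0(\Omega;\RR^2)$ lies in $\cD_F$, and all our competitors have this form. Both theorems therefore also hold when the infimum is taken over displacements with Dirichlet data $Fx$, whether or not $\Omega$ is simply connected. The same applies to gradients.
\end{remark}

\end{document}
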